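\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\reg}{reg}

\title{Regularity 3 in edge ideals beyond bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the triangle-free graphs whose edge ideal has regularity 3. Besides the bipartite complements of even cycles, found by Fern\'andez-Ramos and Gimenez in the bipartite case, there are exactly five minimal obstructions, and they do not depend on the field. When the regularity is larger, we locate and count the first syzygies responsible for it. For an arbitrary graph, we show that the regularity is attained on the neighborhood of a matching. This yields a criterion for regularity at most $r$, valid for every graph, field and $r$, which can be checked in polynomial time when $r$ is fixed. The criterion involves ranks of matrices, and this cannot be avoided: the linear independence of any family of integer vectors is expressed by regularity 3 for some tripartite graph. The results extend to non-squarefree quadratic monomial ideals.
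\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph and let $R$ be the polynomial ring over a field $\K$ whose variables are the vertices of $G$. The \emph{edge ideal} $I(G)\subset R$ is generated by the products of two adjacent vertices. One would like to read from $G$ the graded Betti numbers $\beta_{i,j}$ of this ideal and its Castelnuovo--Mumford regularity, $\reg I(G)=\max\{j-i:\beta_{i,j}\neq0\}$.

\smallskip
Regularity 2 is well understood. By Fr\"oberg's theorem \cite{Fro}, it occurs exactly when the complement $G^c$ is chordal. Otherwise, the shortest induced cycles of $G^c$ of length at least 4 give the position \cite{EGHP} and the number \cite{FG09} of the first nonlinear syzygies. Fern\'andez-Ramos and Gimenez \cite{FG14} obtained the analogous statements for regularity 3 when $G$ is connected and bipartite. The obstructions are then the induced cycles of length at least 6 in the bipartite complement of $G$, and their edge ideals have recently been placed in a larger family in \cite{AGG}. The problem for other graphs is recorded as open in the survey \cite{Ha}, and examples of Katzman \cite{Kat} show that its answer may depend on $\K$. A characterization through triangulated surfaces is stated in the preprint \cite{Kan}, but it does not hold; see Remark~\ref{rem:kanno}.

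\smallskip
Our first aim is to extend both main theorems of \cite{FG14} to all triangle-free graphs. In section~\ref{sec:family} we introduce five graphs, with 7, 8, 8, 9 and 9 vertices. In section~\ref{sec:main} we prove that, together with the bipartite complements of even cycles, they are all the minimal triangle-free graphs with $\reg I(G)>3$ (Theorem~\ref{thm:char}). If $t$ is the least size of an induced obstruction, then the row of the Betti diagram indexed by 4 starts at $\beta_{t-4,t}$, and this number counts the obstructions of size $t$ (Theorem~\ref{thm:betti}). The proof combines Barmak's star clusters \cite{Bar} with a reduction to Fr\"oberg's theorem in the manner of \cite{FG14}.

\smallskip
In section~\ref{sec:general} we remove every hypothesis on the graph and on the value of the regularity. We show that $\reg I(G)\leq r$ is equivalent to the vanishing of one homology group for each matching with $r$ edges (Theorem~\ref{thm:general}), whereas Hochster's formula involves every set of vertices. In particular, for each fixed $r$, edge ideals of regularity $r$ can be recognized in time polynomial in the number of variables. This criterion is not a list of forbidden graphs, and we give no such list outside the triangle-free case. Theorem~\ref{thm:tripartite} explains why: already for tripartite graphs, regularity 3 encodes the second homology of an arbitrary two-dimensional complex. Thus the independence of the field, which holds for graphs of clique number 2, fails for graphs of chromatic number 3. The last section deals with quadratic monomial ideals that are not squarefree.

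\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and independence complexes}

We write $V(G)$ for the vertex set of $G$ and $G[W]$ for the subgraph induced on $W\subset V(G)$. The set of neighbors of a vertex $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$. For a set $\sigma$ of vertices, $N(\sigma)$ and $N[\sigma]$ are the corresponding unions. We put
$$G-v:=G[V(G)\setminus\{v\}]\quad\text{and}\quad G_v:=G[V(G)\setminus N[v]].$$
The cycle of length $l$ is $C_l$, and $sK_2$ is the disjoint union of $s$ edges. The \emph{bipartite complement} $G^{bc}$ of a graph with a given bipartition is obtained by exchanging edges and non-edges between the two parts.

\smallskip
The faces of the \emph{independence complex} $\Delta(G)$ are the independent sets of $G$. Homology is always taken with coefficients in $\K$. We abbreviate $\tH_j(\Delta(G))$ to $\tH_j(G)$ and, when $G$ is understood, $\tH_j(G[W])$ to $\tH_j(W)$. Note that $\tH_{-1}(W)\neq0$ only for $W=\emptyset$. If $G$ has an isolated vertex, then $\Delta(G)$ is a cone and all its reduced homology vanishes. For $v\in W$, the link and the deletion of $v$ give an exact sequence
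\begin{equation}\label{eq:MV}
\cdots\to\tH_j(W\setminus N[v])\to\tH_j(W\setminus\{v\})\to\tH_j(W)\to\tH_{j-1}(W\setminus N[v])\to\cdots
\end{equation}

\begin{definition}\label{def:gamma}
Let $v$ be a non-isolated vertex of a triangle-free graph $G$. Put $A:=V(G_v)$ and $U:=N(v)$. For $u\in U$ put $S_u:=A\setminus N(u)$, and let
$$\Gamma_v:=\bigcup_{u\in U}\Delta(G[S_u]).$$
\end{definition}

Since $U$ is independent, $G$ is determined by $G_v$ and the sets $S_u$, and $\deg u=|A|+1-|S_u|$. The complex $\Gamma_v$ is the intersection of the star of $v$ with the union of the stars of its neighbors, so a theorem of Barmak reads as follows.

\begin{theorem}[{\cite[Section 3]{Bar}}]\label{thm:barmak}
In the situation of Definition~\ref{def:gamma}, $\Delta(G)$ is homotopy equivalent to the suspension of $\Gamma_v$. In particular, $\tH_2(G)\simeq\tH_1(\Gamma_v)$.
\end{theorem}

\subsection{Betti numbers and critical graphs}

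The multigraded Betti numbers of $I(G)$ vanish in non-squarefree multidegrees. In the multidegree given by $W\subset V(G)$, Hochster's formula \cite{Hoc} states that
\begin{equation}\label{eq:hochster}
\beta_{i,W}(I(G))=\dim_\K\tH_{|W|-i-2}(W).
\end{equation}
Hence, if $G$ has an edge, $\reg I(G)=\rho(G)+1$ where
$$\rho(G):=\max\{d:\tH_{d-1}(W)\neq0\text{ for some }W\subset V(G)\}.$$
By \eqref{eq:MV}, $\rho(G)\leq\rho(G-v)+1$ for every vertex $v$.

\begin{theorem}[\cite{Fro}]\label{thm:froberg}
One has $\rho(G)\geq2$ if and only if $G^c$ has an induced cycle of length at least $4$.
\end{theorem}

The graph $C_l^c$ contains a triangle when $l\geq6$. So for a triangle-free graph, this condition says that $G$ has an induced $2K_2$ or $C_5$.

\begin{definition}
A graph $G$ is \emph{critical} (over $\K$) if $\tH_2(G)\neq0$ and $\tH_2(W)=0$ for every $W\subsetneq V(G)$.
\end{definition}

Connected critical graphs are instances of the prime graphs of B\i y\i ko\u glu and Civan \cite{BC}. The next lemma shows that $\reg I(G)>3$ if and only if $G$ has a critical induced subgraph.

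\begin{lemma}\label{lem:descent}
If $\tH_q(W)\neq0$ and $q\geq2$, then there is $W'\subset W$ such that $G[W']$ is critical and $|W'|\leq|W|-2(q-2)$.
\end{lemma}

\begin{proof}
We may assume that $W$ is minimal with $\tH_q(W)\neq0$, and this settles the case $q=2$. If $q>2$, take $v\in W$. It is not isolated in $G[W]$, so $|W\setminus N[v]|\leq|W|-2$. By minimality and \eqref{eq:MV}, $\tH_{q-1}(W\setminus N[v])\neq0$, and we conclude by induction on $q$.
\end{proof}

\section{A family of triangle-free graphs}\label{sec:family}

\begin{definition}\label{def:family}
Let $\F$ be the family formed by the graphs $B_s:=C_{2s}^{bc}$, for $s\geq3$, and the following five graphs:
\begin{itemize}
\item $F_1$, the disjoint union of an edge and a $5$-cycle;
\item $F_2$, an $8$-cycle $z_1\cdots z_8$ with the chord $z_1z_5$;
\item $F_3$, obtained from $F_2$ by adding the chord $z_2z_6$;
\item $F_4$, formed by a $6$-cycle $h_1\cdots h_6$, three more vertices $w_1,w_2,w_3$, the edges $w_ih_i$ and $w_ih_{i+3}$ for $i=1,2,3$, and the edge $w_1w_2$;
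\item $F_5$, obtained from $F_4$ by adding the edge $w_2w_3$.
\end{itemize}
\end{definition}

All these graphs are triangle-free, and each $F_i$ contains a $5$-cycle. Note that $B_3\simeq3K_2$ and $B_4\simeq C_8$. Table~\ref{tab} describes each $F_i$ from one of its vertices $v$, as in Definition~\ref{def:gamma}. There the elements of $A$ are $1,2,\ldots$, those of $U$ are $u_1,u_2,\ldots$, and sets are written as words.

\begin{table}[ht]
\small
\begin{tabular}{c|l|l|l}
 & edges of $G_v$ & $S_{u_1},S_{u_2},\ldots$ & identification with Definition~\ref{def:family}\\ \hline
$F_1$ & $13,24$ & $123,\ 341$ & edge $13$ and cycle $(v,u_1,4,2,u_2)$\\
$F_2$ & $13,24$ & $123,\ 234,\ 41$ & $z=(v,u_1,4,2,u_3,3,1,u_2)$\\
$F_3$ & $13,24$ & $123,\ 34,\ 41$ & $z=(v,u_2,1,3,u_3,2,4,u_1)$\\
$F_4$ & $13,14,24,25,35$ & $1234,\ 345,\ 512$ & $h=(3,u_3,v,u_2,2,5)$, $w=(1,4,u_1)$\\
$F_5$ & $13,24$ & $12,\ 23,\ 34,\ 41$ & $h=(1,u_3,2,4,u_1,3)$, $w=(u_2,v,u_4)$
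\end{tabular}
\medskip
\caption{The five non-bipartite members of $\F$.}\label{tab}
\end{table}

\begin{proposition}\label{prop:family}
\begin{enumerate}
\item For every $F\in\F$ and every field $\K$, $\tH_2(F)\simeq\K$.
\item No member of $\F$ is a proper induced subgraph of another.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 2.1]{FG14}, the only nonzero Betti number $\beta_{i,i+4}$ of $I(B_s)$ is $\beta_{2s-4,2s}=1$. Thus $B_s$ is critical and $\tH_2(B_s)\simeq\K$. In each row of Table~\ref{tab}, $\Gamma_v$ is the cycle $1,2,\ldots,|A|$, so Theorem~\ref{thm:barmak} completes the proof of (1).

\smallskip
Suppose that $F'\in\F$ is a proper induced subgraph of $F\in\F$. By (1) and the criticality of $B_s$, $F$ is one of the $F_i$. It is not $F_1$, which has no induced $3K_2$. Let $ab$ be an edge of $F$ and remove $N(a)\cup N(b)$. At most four vertices remain. If four remain, then either $F\in\{F_2,F_3\}$ and they are consecutive on the $8$-cycle, or $F=F_4$ and $ab\in\{w_3h_3,w_3h_6\}$. In both cases they induce a path. Hence $F'$ is neither $3K_2$ nor $F_1$.

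It follows that $F'\in\{C_8,F_2,F_3\}$ and $F'=F-x$ with $F\in\{F_4,F_5\}$. Then $F'$ has two disjoint edges all of whose ends have degree 2. But a vertex of degree 2 in $F-x$ is either $w_3$ or a neighbor of $x$, and $N(x)$ is independent. So both edges contain $w_3$, a contradiction.
\end{proof}

\section{Regularity 3 in triangle-free edge ideals}\label{sec:main}

We now prove the following two results, which hold over any field.

\begin{theorem}\label{thm:char}
Let $G$ be a triangle-free graph. Then $\reg I(G)=3$ if and only if $G$ has an induced $2K_2$ or $C_5$ and no induced subgraph of $G$ belongs to $\F$. Moreover, $\F$ is exactly the family of critical triangle-free graphs.
\end{theorem}

\begin{theorem}\label{thm:betti}
Let $G$ be a triangle-free graph with $\reg I(G)>3$, and let $t$ be the least number of vertices of an induced subgraph of $G$ that belongs to $\F$. Then:
\begin{itemize}
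\item $\beta_{i,j}(I(G))=0$ whenever $j\geq i+4$ and $i<t-4$;
\item $\beta_{t-4,j}(I(G))=0$ for $j>t$;
\item for $|W|=t$, $\beta_{t-4,W}(I(G))$ is $1$ if $G[W]\in\F$ and $0$ otherwise;
\item $\beta_{t-4,t}(I(G))$ is the number of induced subgraphs of $G$ on $t$ vertices that belong to $\F$.
\end{itemize}
\end{theorem}

Since no $F_i$ is bipartite, these statements contain \cite[Theorems 3.1 and 3.2]{FG14}. The work consists in showing that a critical triangle-free graph belongs to $\F$. We use the notation of Definition~\ref{def:gamma}. The argument for flagness in the next lemma is close to those in \cite[Section 3]{FG14} and \cite[Section 4]{Bar}.

\begin{lemma}\label{lem:cycle}
Let $G$ be a critical triangle-free graph and $v\in V(G)$. Then $\Gamma_v$ is a cycle $C$ of length $l\geq4$ with vertex set $A$. Call its edges \emph{sides}, and call two vertices \emph{consecutive} if they form a side. Then:
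\begin{enumerate}
\item[(a)] consecutive vertices are not adjacent in $G$, and two non-consecutive vertices in the same $S_u$ are adjacent in $G$;
\item[(b)] every side lies in some $S_u$, and every $S_u$ contains a \emph{private} side, that is, one lying in no $S_{u'}$ with $u'\neq u$;
\item[(c)] every $S_u$ meets every edge of $G_v$;
\item[(d)] $G_v$ has no isolated vertex, and it has an induced $2K_2$ or $C_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tH_2(G)\neq0$, the vertex $v$ is not isolated, and $\tH_1(\Gamma_v)\neq0$ by Theorem~\ref{thm:barmak}. Suppose that $\Gamma_v$ has a minimal non-face $\tau$ with $|\tau|\geq3$. Its pairs are faces, so $\tau$ is independent in $G$. For each $a\in\tau$ there is $u_a\in U$ with $\tau\setminus\{a\}\subset S_{u_a}$, and $a\notin S_{u_a}$ because $\tau$ is not a face. Thus $a$ is the only neighbor of $u_a$ in $\tau$. As $U$ is independent, three of the edges $au_a$ form an induced $3K_2$ in $G-v$. This contradicts the criticality of $G$.

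So $\Gamma_v$ is the independence complex of some graph. By Theorem~\ref{thm:froberg}, it has an induced subcomplex $C$ which is a cycle of length at least 4. Let $A'$ be the vertex set of $C$. The complex associated with $v$ in $G[N[v]\cup A']$ is $C$, so $\tH_2(N[v]\cup A')\neq0$. Hence $A'=A$ and $\Gamma_v=C$.

Now (a) and the first half of (b) follow from the definition of $\Gamma_v$. If $S_u$ had no private side, deleting $u$ would not change $\Gamma_v$, and we would have $\tH_2(G-u)\neq0$. An edge of $G_v$ disjoint from $S_u$ would form a triangle with $u$, which proves (c). Finally, $\tH_2(G-v)=0$ and \eqref{eq:MV} give $\tH_1(G_v)\neq0$, and (d) follows.
\end{proof}

Until the end of Lemma~\ref{lem:long}, $G$ is a critical triangle-free graph and $v$ is chosen as follows:
\begin{equation}\label{eq:choice}
\parbox{0.82\textwidth}{\it $v$ has maximum degree and, subject to this, $G_v$ has as many edges as possible.}
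\end{equation}
The letters (a)--(d) refer to Lemma~\ref{lem:cycle}. Unless we say otherwise, the vertices of $C$ are $1,\ldots,l$ in cyclic order. An \emph{arc} is the vertex set of a path in $C$. The words \emph{adjacent} and \emph{neighbor} always refer to $G$.

\begin{lemma}\label{lem:short}
If $l\leq5$, then $G\in\F$.
\end{lemma}

\begin{proof}
Assume first that $l=4$. By (a) and (d), the edges of $G_v$ are $13$ and $24$. If some $S_u$ equals $A$, then $U=\{u\}$ by (b) and $G\simeq3K_2$. Otherwise each $S_u$ is an arc with two or three vertices, and (b) leaves the following possibilities, up to symmetry.
\begin{itemize}
\item No arc has three vertices. The sets are the four sides, and $G\simeq F_5$.
\item Exactly one has three vertices. The sets are $123,34,41$, and $G\simeq F_3$.
\item The arcs $123$ and $341$ occur. There is no other set, and $G\simeq F_1$.
\item The arcs $123$ and $234$ occur. There is exactly one more set, and it contains $41$. It is not $341$ or $412$, since $234$ or $123$ would then have no private side. So it is $41$, and $G\simeq F_2$.
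\end{itemize}

Assume now that $l=5$. By (a) and (d), $G_v$ is obtained from the $5$-cycle $C^c$ by deleting at most two pairwise disjoint edges.

\smallskip
\emph{Two edges are deleted}, say $13$ and $24$. By (a), a set $S_u$ containing the side $23$ contains neither $1$ nor $4$. It misses the edge $14$, contradicting (c).

\smallskip
\emph{One edge is deleted}, say $13$. No $S_u$ contains both $1$ and $3$. Choose $S_u\supset\{1,2\}$ and $S_{u'}\supset\{2,3\}$. Applying (c) to the edges $35$ and $14$, we get
$$S_u\in\{512,\,4512\}\quad\text{and}\quad S_{u'}\in\{234,\,2345\}.$$
If one of them contains $45$, then $U=\{u,u'\}$ by (b). All degrees are then at most 2, so $|S_u|=|S_{u'}|=4$, and $G$ is the cycle $(v,u,3,5,2,4,1,u')$, that is, $B_4$.

Otherwise $S_u=512$, $S_{u'}=234$, and $U$ has exactly one more element $u''$, with $S_{u''}\supset\{4,5\}$. The maximum degree is 3, so $|S_{u''}|\geq3$. If $S_{u''}$ had four elements it would contain $S_u$ or $S_{u'}$, against (b). So the three vertices of $U$ have degree 3, and $G$ has 9 vertices and $4+9=13$ edges. Hence one vertex has degree 2 and the others have degree 3. If $y$ is a neighbor of the former, then $y$ has maximum degree and $G_y$ has $13-(2+3+3)=5$ edges. Since $G_v$ has 4 edges, this contradicts \eqref{eq:choice}.

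\smallskip
\emph{No edge is deleted.} If some $S_u$ were $A$, then $v$ would have degree 1, against \eqref{eq:choice}. By (c), each $A\setminus S_u$ is therefore a vertex or a side, and $S_u$ is an arc with four or three vertices. A vertex of $A\setminus S_u$ has degree at least 3, so $|U|\geq3$.

Suppose that all the arcs have three vertices. Each contains two sides, each side lies in at most two of them, and at least $|U|$ sides are private. Thus $2|U|\leq|U|+2(5-|U|)$, and $|U|=3$. There are then six edges between $U$ and $A$, so some vertex of $A$ has degree at least 4, against \eqref{eq:choice}.

So we may assume that one of the sets is $1234$. The private sides of the others are among $45$ and $51$. Hence there are exactly two others, one in $\{345,2345\}$ and one in $\{512,5123\}$. The private side of $1234$ can only be $23$, so they are $345$ and $512$. Thus $G\simeq F_4$.
\end{proof}

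Call a vertex $a\in A$ \emph{remote} if it lies in every $S_u$.

\begin{lemma}\label{lem:remote}
A remote vertex is adjacent to all the other vertices of $A$ that are not consecutive to it. A vertex of $A$ that is not remote has, in $G_v$, either one neighbor or two consecutive neighbors.
\end{lemma}

\begin{proof}
The first claim follows from (a), since every vertex of $A$ lies in some $S_u$. If $a\notin S_u$, then the neighbors of $a$ in $G_v$ lie in $S_u$ by (c). They are pairwise non-adjacent, hence pairwise consecutive by (a), and there is at least one by (d).
\end{proof}

\begin{lemma}\label{lem:long}
If $l\geq6$, then $G\simeq B_{l-1}$.
\end{lemma}

\begin{proof}
By (a), no $S_u$ contains three pairwise non-consecutive vertices, as these would form a triangle. In particular $|S_u|\leq4$. We distinguish three cases.

\smallskip
\emph{Case 1: two consecutive vertices $p,q$ are remote.} Write $C=(p,x_1,\ldots,x_k,q)$, where $k=l-2\geq4$. For $1\leq j<k$, the side $x_jx_{j+1}$ lies in some $S_{u_j}$, and necessarily $S_{u_j}=\{p,q,x_j,x_{j+1}\}$. These sets contain all the sides, so $U=\{u_1,\ldots,u_{k-1}\}$. The vertex $p$ is adjacent to $x_2,\ldots,x_k$, and $q$ is adjacent to $x_1,\ldots,x_{k-1}$. So the only possible edge among the $x_j$ is $x_1x_k$, and it is excluded because it misses $S_{u_2}$. Hence $G$ is bipartite with parts $\{v,x_1,\ldots,x_k\}$ and $\{p,q\}\cup U$. Its bipartite complement is the cycle
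$$(v,p,x_1,u_1,x_2,\ldots,u_{k-1},x_k,q),$$
so $G\simeq B_{k+1}$.

\smallskip
\emph{Case 2: some vertex $p$ is remote, but the two vertices $c,d$ consecutive to it are not.} Write $C=(p,c,x_1,\ldots,x_k,d)$, where $k=l-3\geq3$. The set $X=\{x_1,\ldots,x_k\}=N(p)$ is independent. By (a), each $S_u$ meets $X$ in a subset of a side.

We claim that $c$ is adjacent to $x_2$. Choose $S_u\supset\{x_1,x_2\}$. If $c\in S_u$, the claim follows from (a). If not, the neighbors of $c$ in $G_v$ lie in $S_u\subset\{p,x_1,x_2,d\}$. If the claim failed, then $c$ would be adjacent to $d$, with $d\in S_u$. Then $d$ would be adjacent to $c$, $x_1$ and $x_2$, contradicting Lemma~\ref{lem:remote}. This proves the claim, and symmetrically $d$ is adjacent to $x_{k-1}$.

Since $x_2$ and $d$ are not consecutive, Lemma~\ref{lem:remote} shows that $c$ is not adjacent to $d$. So no $S_u$ contains both $c$ and $d$. A set $S_u\supset\{c,x_1\}$ must meet the edge $dx_{k-1}$, so it contains $x_{k-1}$. This forces $k=3$. Now $x_2$ is adjacent to $p,c,d$, and therefore it is remote.

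The graph $G_v$ is bipartite with parts $\{p,c,d\}$ and $X$, and each of $p,x_2$ is adjacent to the whole opposite part. The induced $2K_2$ given by (d) avoids these two vertices, so it consists of $cx_3$ and $dx_1$. Each $S_u$ meets these two edges, contains $p$ and $x_2$, and contains neither $\{c,d\}$ nor $\{x_1,x_3\}$. Thus it is $\{p,c,x_1,x_2\}$ or $\{x_2,x_3,d,p\}$. By (b), $\deg v\leq2<\deg p$, against \eqref{eq:choice}.

\smallskip
\emph{Case 3: no vertex is remote.} All degrees in $G_v$ are 1 or 2. By (c) and (d), every vertex of $A\setminus S_u$ has a neighbor in $S_u$. If $S_u$ is not an arc, it consists of a side together with a separate vertex or a separate side. Then $G[S_u]$ is a path with two edges or a $4$-cycle. At most two edges of $G_v$ leave $S_u$ in the first case, and none in the second, so $l\leq5$. Hence every $S_u$ is an arc.

Suppose that $S_u=\{1,\ldots,m\}$ with $m\in\{3,4\}$, and choose $S_{u'}\supset\{m+1,m+2\}$. The arc $S_{u'}$ meets the edge $13$, so it contains $m$ or $m+3$ (modulo $l$). If it contains $m$, then $m$ is adjacent to the non-consecutive vertices $m-2$ and $m+2$, contradicting Lemma~\ref{lem:remote}. If it contains $m+3$, then $\{m+1,m+3\}$ is an edge, which must meet $S_u$. This forces $l=6$ and $m=4$, and then $1$ has the three neighbors $3,4,5$, again a contradiction.

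So every $S_u$ is a side, and $12$, $34$, $56$ all occur among them. An edge of $G_v$ cannot meet three disjoint sets, and this contradicts (c) and (d).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:char} and \ref{thm:betti}]
By Lemmas~\ref{lem:short} and \ref{lem:long}, every critical triangle-free graph belongs to $\F$. Conversely, each $F\in\F$ has a critical induced subgraph by Proposition~\ref{prop:family}(1). This subgraph belongs to $\F$, so it is $F$ by Proposition~\ref{prop:family}(2). Theorem~\ref{thm:char} now follows from Lemma~\ref{lem:descent} and Theorem~\ref{thm:froberg}.

\smallskip
Suppose that $\beta_{i,W}(I(G))\neq0$ with $j=|W|\geq i+4$. By \eqref{eq:hochster} and Lemma~\ref{lem:descent}, $W$ contains the vertex set of an induced member of $\F$ with at most $j-2(j-i-4)$ vertices. Hence
$$i-(t-4)\geq j-i-4\geq0,$$
which gives the first two items of Theorem~\ref{thm:betti}. If $|W|=t$ and $\tH_2(W)\neq0$, then that member is $G[W]$ itself, by the minimality of $t$. The last two items follow from Proposition~\ref{prop:family}(1).
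\end{proof}

\begin{corollary}
If $G$ is triangle-free and $\reg I(G)\leq3$ over some field, then the multigraded Betti numbers of $I(G)$ are the same over all fields.
\end{corollary}

\begin{proof}
The hypothesis holds over every field by Theorem~\ref{thm:char}. For $W\neq\emptyset$, only $\tH_0(W)$ and $\tH_1(W)$ can be nonzero. Their dimensions are determined by the number of components and the Euler characteristic of $\Delta(G[W])$.
\end{proof}

\section{Arbitrary graphs}\label{sec:general}

\subsection{A criterion in terms of matchings}

Let $G$ be any graph, and fix any total order on its vertices. A \emph{matching} $M$ is a set of pairwise disjoint edges, not necessarily induced. Let $V(M)$ be the set of their ends, and put
$$N(M):=N(V(M)),\qquad N^{\leq}(M):=\{x\in N(M):x\leq\max V(M)\}.$$
Both sets contain $V(M)$.

\begin{theorem}\label{thm:general}
Let $G$ be a graph with at least one edge and let $\K$ be any field.
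\begin{enumerate}
\item $\reg I(G)=1+\max\{|M|: M\text{ is a matching and }\tH_{|M|-1}(N(M))\neq0\}$.
\item For every $r\geq1$, one has $\reg I(G)\leq r$ if and only if $\tH_{r-1}(N^{\leq}(M))=0$ for all matchings $M$ with $r$ edges.
\end{enumerate}
In particular, $\reg I(G)=3$ if and only if $G^c$ is not chordal and $\tH_2(N^{\leq}(M))=0$ for all matchings $M$ with three edges.
\end{theorem}

The first ingredient is Meshulam's edge deletion argument, which relates homology to domination \cite{Mes}. We include it because we need to prescribe a vertex.

\begin{lemma}\label{lem:dom}
If $\tH_{d-1}(G)\neq0$ with $d\geq0$, then $G$ has a matching $M$ with $d$ edges such that $N(M)=V(G)$. If $d\geq1$, we may require $V(M)$ to contain any given vertex $v$.
\end{lemma}

\begin{proof}
For $d=0$ the graph has no vertices. Let $d\geq1$, and delete the edges at $v$ one at a time. At the end $v$ is isolated. So at some step we have a graph $G'$ and an edge $e=uv$ of $G'$ with $\tH_{d-1}(G')\neq0$ and $\tH_{d-1}(G'-e)=0$. Let $G''$ be obtained from $G'$ by removing the vertices of $N_{G'}(u)\cup N_{G'}(v)$. The faces of $\Delta(G'-e)$ outside $\Delta(G')$ are the sets $\{u,v\}\cup\tau$ with $\tau\in\Delta(G'')$. The exact sequence of this pair gives a surjection $\tH_{d-2}(G'')\to\tH_{d-1}(G')$. Apply induction to $G''$, and add $e$ to the matching obtained.
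\end{proof}

The second ingredient shows that, in the top degree, homology survives when a suitable set $W$ is enlarged to the whole neighborhood of such a matching. The choice of $\sigma$ below is suggested by the description of the regularity in terms of links; see \cite{KM}.

\begin{proposition}\label{prop:top}
Let $d=\rho(G)\geq1$. Then $G$ has a matching $M$ with $d$ edges such that $\tH_{d-1}(N(M))\neq0$. If $v$ is a vertex with $\rho(G-v)<d$, we may require that $v\in V(M)$.
\end{proposition}

\begin{proof}
Choose an independent set $\sigma=\{s_1,\ldots,s_k\}$, possibly empty, which is maximal with the property that $L:=V(G)\setminus N[\sigma]$ satisfies $\rho(G[L])=d$. Take $W\subset L$ with $\tH_{d-1}(W)\neq0$. If $\rho(G-v)<d$, then $v\in W$. Apply Lemma~\ref{lem:dom} to $G[W]$, prescribing $v$ in that case. Let $M$ be the resulting matching, and let $Z:=N(M)$ be its neighborhood in $G$. Then $W\subset Z$. Moreover $Z\cap\sigma=\emptyset$, because no vertex of $\sigma$ has a neighbor in $L$.

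\smallskip
We first pass from $W$ to $Z\cap L$. If $W'\subset L$ and $x\in L\setminus W'$, then \eqref{eq:MV} gives an exact sequence
$$\tH_{d-1}(W'\setminus N(x))\to\tH_{d-1}(W')\to\tH_{d-1}(W'\cup\{x\}).$$
The set $\sigma\cup\{x\}$ is independent, and $W'\setminus N(x)$ is disjoint from $N[\sigma\cup\{x\}]$. By the maximality of $\sigma$, the first group vanishes and the second map is injective. Adding vertices to $W$ one at a time, we get $\tH_{d-1}(Z\cap L)\neq0$.

\smallskip
We now pass from $Z\cap L$ to $Z$. Put $Z_i:=Z\setminus N(\{s_1,\ldots,s_i\})$, so that $Z_0=Z$ and $Z_k=Z\cap L$. Since $s_i\notin Z_{i-1}$, \eqref{eq:MV} gives an exact sequence
$$\tH_d(Z_{i-1}\cup\{s_i\})\to\tH_{d-1}(Z_i)\to\tH_{d-1}(Z_{i-1}).$$
The first group vanishes because $\rho(G)=d$. Hence $\tH_{d-1}(Z_k)$ embeds in $\tH_{d-1}(Z_0)$, and $\tH_{d-1}(Z)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
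Item (1) follows from Proposition~\ref{prop:top} and the definition of $\rho$. In (2), the vanishing is clearly necessary. Conversely, suppose that $\reg I(G)>r$, that is, $\rho(G)\geq r$. Let $v$ be the first vertex such that $G':=G[\{x:x\leq v\}]$ satisfies $\rho(G')\geq r$. Then $\rho(G'-v)<r$, and therefore $\rho(G')=r$. By Proposition~\ref{prop:top}, $G'$ has a matching $M$ with $r$ edges, with $v\in V(M)$, whose neighborhood in $G'$ has nonzero $\tH_{r-1}$. Since $v=\max V(M)$, this neighborhood is $N^{\leq}(M)$. The last assertion follows from (2) and Theorem~\ref{thm:froberg}.
\end{proof}

\begin{corollary}\label{cor:poly}
Fix a field $\K$. Given a graph $G$ with $n$ vertices and an integer $r\geq1$, one can decide whether $\reg I(G)\leq r$ in time $n^{O(r)}$.
\end{corollary}

\begin{proof}
There are at most $n^{2r}$ matchings with $r$ edges. For each of them, the homology group to be tested involves only independent sets with at most $r+1$ elements. Its dimension is computed from the ranks, over the prime field of $\K$, of two matrices with entries $0,\pm1$ and at most $n^{r+1}$ rows and columns.
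\end{proof}

\begin{remark}
Computing $\reg I(G)$ is NP-hard \cite{Woo}, so one cannot expect a bound that is polynomial in both $n$ and $r$. Inspecting all links gives a test for bounded regularity that is polynomial in the number of \emph{faces} of the complex; see the introduction of \cite{Tan}. That number can be exponential in $n$, even in regularity 2.
\end{remark}

\subsection{Tripartite graphs}

We now show that the linear algebra in Theorem~\ref{thm:general} is inherent in the problem. Dalili and Kummini \cite{DK} encode the homology of a complex in a bipartite graph, with a shift of one degree. With three parts, second homology can be encoded with no shift, and with control of all induced subgraphs.

\smallskip
Let $X$ be a finite two-dimensional simplicial complex whose vertices are colored $1,2,3$ in such a way that the ends of each edge have different colors. Let $T$ be its set of triangles. For $t\in T$ and $i\neq j$, let $t_{ij}$ be the edge of $t$ with colors $i$ and $j$. Define a tripartite graph $G_X$ on $T\times\{1,2,3\}$ by
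$$(t,i)\text{ is adjacent to }(t',j)\iff i\neq j\text{ and }t_{ij}\neq t'_{ij}.$$
For $W\subset V(G_X)$, let $T_W$ be the set of triangles $t$ with $\{t\}\times\{1,2,3\}\subset W$, and let $X_W$ be the subcomplex of $X$ that they generate.

\begin{theorem}\label{thm:tripartite}
For every field and every $W\subset V(G_X)$, one has $\tH_2(W)\simeq H_2(X_W)$ and $\tH_j(W)=0$ for $j\geq3$. Consequently, $\reg I(G_X)=4$ if $H_2(X)\neq0$, and $\reg I(G_X)\leq3$ otherwise.
\end{theorem}

\begin{proof}
Give the color $i$ to the vertex $(t,i)$. Let $\Lambda\subset\Theta\subset\Delta:=\Delta(G_X[W])$ be the subcomplexes of faces with at most one and at most two colors, respectively. Since $\Lambda$ is a disjoint union of simplices, $H_j(\Delta)\simeq H_j(\Delta,\Lambda)$ for $j\geq2$.

\smallskip
For an edge $e$ of $X$ with colors $i<j$, let $P_e$ be the set of vertices $(t,i)$ and $(t,j)$ of $W$ such that $e\subset t$. It is a face of $\Theta$, and each face with exactly two colors lies in a unique $P_e$. So the chain complex of $(\Theta,\Lambda)$ is a direct sum, indexed by the edges $e$ for which $P_e$ has both colors. The summand of $e$ is the chain complex of a simplex relative to two complementary nonempty faces. Its homology is $\K$, in degree 1, and all the edges oriented from color $i$ to color $j$ represent the same generator, which we denote by $e$. Thus $H_j(\Theta,\Lambda)=0$ for $j\neq1$, and these edges $e$ form a basis of $H_1(\Theta,\Lambda)$.

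\smallskip
If $(t,1),(t',2),(t'',3)$ are independent, then $t_{12}=t'_{12}$, $t'_{23}=t''_{23}$ and $t_{13}=t''_{13}$. Comparing the vertices of each color gives $t=t'=t''$. So the faces of $\Delta$ outside $\Theta$ are the triangles $\{t\}\times\{1,2,3\}$ with $t\in T_W$. The exact sequence of the triple $(\Delta,\Theta,\Lambda)$ now shows that $H_j(\Delta,\Lambda)=0$ for $j\geq3$, and that $H_2(\Delta,\Lambda)$ is the kernel of
$$\K^{T_W}\to H_1(\Theta,\Lambda),\qquad t\mapsto t_{23}-t_{13}+t_{12}.$$
This kernel is $H_2(X_W)$. The last assertion follows because $H_2(X_W)\subset H_2(X)$, with equality when $W=V(G_X)$.
\end{proof}

\begin{corollary}\label{cor:matrix}
For every integer matrix $Q$ with at least one column, there is a tripartite graph $G$ such that, over every field $\K$,
$$\reg I(G)=\begin{cases}3&\text{if the columns of $Q$ are linearly independent over $\K$,}\\4&\text{otherwise.}\end{cases}$$
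In particular, every finite set of primes is the set of characteristics in which the edge ideal of some tripartite graph fails to have regularity $3$.
\end{corollary}

\begin{proof}
Take a wedge of circles indexed by the rows of $Q$, and attach one disc for each column so that $Q$ is the cellular boundary map. This space is homotopy equivalent to a finite two-dimensional simplicial complex \cite[Theorem 2C.5]{Hat}. Let $X$ be the barycentric subdivision of that complex, colored by dimension. Then $H_2(X)$ is the kernel of $Q$ over $\K$. Two triangles $t,t'$ with $t_{12}\neq t'_{12}$ give an induced $2K_2$ on $\{t,t'\}\times\{1,2\}$, so $\reg I(G_X)\geq3$. Now apply Theorem~\ref{thm:tripartite}. For the last claim, let $Q$ be the $1\times1$ matrix whose entry is the product of the primes.
\end{proof}

Theorem~\ref{thm:tripartite} also shows that $G_X$ is critical if and only if the boundaries of the triangles of $X$ form a minimal linearly dependent set. For example, every three-colored triangulation of a closed connected orientable surface gives a critical tripartite graph. A list like $\F$ for tripartite graphs would have to include all these minimal dependent sets.

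\begin{remark}\label{rem:kanno}
The main theorem of \cite{Kan}, in the version available to us, asserts that $\reg I(G)\geq4$ if and only if $G^c$ contains a triangulated closed surface, which must be orientable unless the characteristic is 2. Such a condition cannot distinguish characteristic 3 from characteristic 0, so it is refuted by Corollary~\ref{cor:matrix} with $Q=(3)$. Nor is it true that the independence complex of a critical graph is a surface: $C_8$ is critical and $\Delta(C_8)$ has dimension 3.
\end{remark}

\section{The non-squarefree case}\label{sec:nonsqf}

Let $I$ be generated by monomials of degree two. As in \cite[Section 4]{FG14}, we regard $I$ as the edge ideal of a graph $G$ with a loop at $x$ for each generator $x^2$. Let $G_{sqf}$ be obtained by deleting the loops, and $G_{pol}$ by replacing each loop with an edge to a new vertex of degree one. The ideal $I(G_{pol})$ is the polarization of $I$, so both have the same graded Betti numbers \cite[Corollary 1.6.3]{HH}. Hence Theorem~\ref{thm:general} and Corollary~\ref{cor:poly}, applied to $G_{pol}$, cover every quadratic monomial ideal.

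\smallskip
In the triangle-free case the answer is explicit. Two edges of $G$, possibly loops, are \emph{totally disjoint} if they share no vertex and no edge joins them.

\begin{proposition}
Assume that $G_{sqf}$ is triangle-free. Then $\reg I\leq3$ if and only if the following conditions hold:
\begin{itemize}
\item no induced subgraph of $G_{sqf}$ belongs to $\F$;
\item $G$ has no three pairwise totally disjoint edges;
\item every vertex with a loop has a neighbor on every induced $5$-cycle of $G_{sqf}$.
\end{itemize}
\end{proposition}

\begin{proof}
The graph $G_{pol}$ is triangle-free, so $\reg I\leq3$ if and only if it has no induced member of $\F$. The first condition excludes the members contained in $G_{sqf}$. A member that uses a new vertex has a vertex of degree one, so it is $3K_2$ or $F_1$, and the new vertex lies on one of its isolated edges. These two possibilities are excluded by the second and third conditions, respectively. Conversely, the failure of any of the three conditions produces an induced member of $\F$ in $G_{pol}$.
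\end{proof}

When $\reg I>3$ and $G_{sqf}$ is triangle-free, Theorem~\ref{thm:betti} applied to $G_{pol}$ gives the first nonzero entry in the row of the Betti diagram of $I$ indexed by 4.

\begin{thebibliography}{99}

\bibitem{AGG} S. Asensio, I. Garc\'ia-Marco and P. Gimenez, \emph{Generalized Andr\'asfai graphs and special Betti diagrams of edge ideals}, arXiv:2605.11320.

\bibitem{Bar} J. A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. \textbf{241} (2013), 33--57.

\bibitem{BC} T. B\i y\i ko\u glu and Y. Civan, \emph{Castelnuovo--Mumford regularity of graphs}, arXiv:1503.06018.

\bibitem{DK} K. Dalili and M. Kummini, \emph{Dependence of Betti numbers on characteristic}, Comm. Algebra \textbf{42} (2014), 563--570.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. \textbf{141} (2005), 1460--1478.

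\bibitem{FG09} O. Fern\'andez-Ramos and P. Gimenez, \emph{First nonlinear syzygies of ideals associated to graphs}, Comm. Algebra \textbf{37} (2009), 1921--1933.

\bibitem{FG14} O. Fern\'andez-Ramos and P. Gimenez, \emph{Regularity 3 in edge ideals associated to bipartite graphs}, J. Algebraic Combin. \textbf{39} (2014), 919--937. Numbering as in arXiv:1207.5553.

\bibitem{Fro} R. Fr\"oberg, \emph{On Stanley--Reisner rings}, Topics in algebra, Part 2, Banach Center Publ. \textbf{26}, PWN, Warsaw, 1990, 57--70.

\bibitem{Ha} H. T. H\`a, \emph{Regularity of squarefree monomial ideals}, arXiv:1310.7912.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Grad. Texts in Math. \textbf{260}, Springer, 2011.

\bibitem{Hoc} M. Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, Ring theory II, Dekker, New York, 1977, 171--223.

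\bibitem{KM} G. Kalai and R. Meshulam, \emph{Intersections of Leray complexes and regularity of monomial ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 1586--1592.

\bibitem{Kan} A. Kanno, \emph{A characterization of edge ideals with $\reg(R/I(G))=3$}, arXiv:2603.23321.

\bibitem{Kat} M. Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{Mes} R. Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{Tan} M. Tancer, \emph{$d$-collapsibility is NP-complete for $d\geq4$}, arXiv:0808.1991.

\bibitem{Woo} R. Woodroofe, \emph{Matchings, coverings, and Castelnuovo--Mumford regularity}, J. Commut. Algebra \textbf{6} (2014), 287--304.

\end{thebibliography}

\end{document}
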